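\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\zz}{\mathbf z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the total variation approximation for Gaussian random fields conditioned on a large exponential integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Xu approximated in total variation the law of a smooth Gaussian random field $f$, given that $\int_T e^{\sigma f(t)+\mu(t)}\,dt$ is large, by an explicit change of measure. We give a short and self-contained proof of their theorem. It rests on one change of variables, $t\mapsto\partial f(t)$, and one Laplace expansion. It needs no second moment of the likelihood ratio, and it yields the tail asymptotics of the integral, which the original proof takes as an input. In dimension two and higher, one constant in the published measure has to be corrected. We also find the exact limiting distance for the uncorrected measure.
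\end{abstract}

\section{Introduction}

Let $f$ be a smooth stationary Gaussian random field on $\R^d$, centered and of variance one. Given a compact set $T$, a deterministic function $\mu$ on $T$ and a number $\sigma>0$, put
\begin{equation}
\cI(T)=\int_T e^{\sigma f(t)+\mu(t)}\,dt,\qquad
v(b)=P\bigl(\cI(T)>b\bigr),\qquad
P_b^*=P\bigl(\,\cdot\mid \cI(T)>b\bigr).
\end{equation}
The integral arises as the total intensity of a log-Gaussian Cox process and as the value of a large portfolio of lognormal assets. Liu and Xu \cite{LX14} constructed a measure $Q$ from which one can sample directly. Their central result \cite[Theorem~3]{LX14} is that the total variation distance between $Q$ and $P_b^*$ vanishes as $b\to\infty$. This paper gives a simpler proof.

\subsection{The literature}

The asymptotics of $v(b)$ were first studied by Liu \cite{Liu12}, for $\mu\equiv0$, by an argument of double-sum type. Liu and Xu \cite{LX12} treated varying means, using the change of measure of Nardi, Siegmund and Yakir \cite{NSY08}. Related changes of measure for the supremum appear in \cite{ABL12}. The lower tail of $\cI(T)$ is a different problem, studied recently in \cite{KW26}.

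The only earlier proof of the total variation theorem that we know is the one in \cite{LX14}. It shows that $E^Q[(dP/dQ)^2;\cI(T)>b]\le(1+o(1))v(b)^2$. Since $dQ/dP$ is itself a sum of three random integrals over $T$, these integrals have to be bounded from below, on atypical paths as well as typical ones. The argument uses eight appendix lemmas, five of them proved in a supplement, and an extension of the tail approximation of \cite{LX12}. The effect of the boundary of $T$ when $\mu\equiv0$ is only sketched.

Our proof combines known ideas. The expansion of $f$ around a point, given its first two derivatives there, and the local criterion for $\{\cI(T)>b\}$ come from \cite{Liu12,LX12,LX14}. Inserting into a probability a random weight that integrates to one is the device of \cite{NSY08}. Our weight is the integrand of the Kac--Rice formula \cite{AW09} with the level averaged against a test function, a form that needs only the area formula; see \cite[Proposition~3.2]{AAL23}. That a field with a high peak looks like a multiple of its covariance function is familiar from Slepian models \cite{Lin70} and from large deviations \cite{AMS14}. Cheng, He and Shi \cite{CHS26} use strict concavity near such a peak to study excursion clusters.

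\subsection{Contributions}

When $\cI(T)>b$, the field has a single concave peak, apart from a negligible event. On that peak the gradient $\partial f$ is one-to-one. Hence, for any probability density $k$, the weight $k(\partial f(t))|\det\Delta f(t)|$ integrates over the peak to at most one, and to exactly one if $k$ is supported in the unit ball. Multiplying $P$ by this weight gives a measure on pairs $(t,f)$ which can be compared, factor by factor, with the sampling scheme that defines $Q$.

One choice of $k$ bounds $P(\,\cdot\,;\cI(T)>b)$ from below by a multiple of $Q$, and this needs only convergence in probability. Another choice bounds the total mass $v(b)$ from above, by dominated convergence. As in Scheff\'e's lemma, the two bounds give the theorem. We never compute $dQ/dP$, we use no earlier result on $v(b)$, and we make no expansion at the boundary of $T$.

One correction is needed. The measure in \cite{LX14} contains the constant $\sum_i\partial^4_{iiii}C(0)$, where $C$ is the covariance function, and this should be $\sum_{i,j}\partial^4_{iijj}C(0)$. For $d=1$ the two agree, and we prove the theorem exactly as published. For $d\ge2$ we prove it with the corrected constant, and we show that it fails with the printed one. The second moment bound, which \cite{LX14} also uses for importance sampling, is not part of that theorem and is not reproved here.

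Section~\ref{sec:main} states the results, and Sections~\ref{sec:proof} and~\ref{sec:const} prove them. The four supporting lemmas are in the Appendix, with complete proofs.

\section{Main results}\label{sec:main}

\subsection{Problem setting and notation}

We keep the notation of \cite{LX14}. The gradient is $\partial f$ and the Hessian matrix is $\Delta f$. The vector $\partial^2f$ lists the $d(d+1)/2$ second derivatives, the diagonal ones first. If $z$ is such a vector, $\zz$ is the corresponding symmetric matrix, and $\one$ is the vector for which $\one^\top z=\Tr\zz$. Let $C(t)=E[f(0)f(t)]$. The assumptions are these.
\begin{itemize}
\item[(C1)] $f$ is a stationary Gaussian field on $\R^d$ with mean $0$ and variance $1$.
\item[(C2)] Almost every path of $f$ is twice differentiable; in particular, $C$ is of class $C^4$.
\item[(C3)] $T$ is compact, it has positive Lebesgue measure, and its boundary has measure zero.
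\item[(C4)] $C(t)=1-\frac12|t|^2+C_4(t)+O(|t|^{4+\delta_0})$ as $t\to0$, where $\delta_0>0$ and $C_4(t)=\frac1{24}\sum_{ijkl}\partial^4_{ijkl}C(0)t_it_jt_kt_l$.
\item[(C5)] $C(t)<1$ for $t\ne0$.
\item[(C6)] Either (a) $\mu\equiv0$, or (b) $\mu$ is continuous on $T$, is of class $C^2$ in the interior, and has a unique maximum point $t_*$, which is interior.
\end{itemize}
Write the covariance matrix of $(f(0),\partial^2f(0))$ as
\[
\Gamma=\begin{pmatrix}1&\mu_{20}\\ \mu_{02}&\mu_{22}\end{pmatrix}.
\]
As in \cite{LX14}, $\Gamma$ is invertible and, in case (b), $\Delta\mu(t_*)$ is negative definite; otherwise $Q$ is not defined. The vector $\partial f(0)$ is standard normal and independent of $(f(0),\partial^2f(0))$. We denote the density of $(f(0),\partial f(0),\partial^2f(0))$ by $h$.

Let $u$ be the large solution of
\begin{equation}\label{u}
\Bigl(\frac{2\pi}{\sigma u}\Bigr)^{d/2}e^{\sigma u}=b,
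\end{equation}
and set $\mu_\sigma=\mu/\sigma$, $u_t=u-\mu_\sigma(t)$ and
\begin{equation}\label{B}
B_t=\frac{\Tr\Delta\mu_\sigma(t)+d\,\mu_\sigma(t)}{2\sigma}+\frac{\kappa}{8\sigma^2}+|\partial\mu_\sigma(t)|^2,
\qquad \kappa=\sum_{i,j}\partial^4_{iijj}C(0).
\end{equation}
Let $B_*$ be the constant value of $B_t$ in case (a), and $B_{t_*}$ in case (b). To each point $t$ we attach the coordinates
\begin{equation}\label{coord}
\begin{gathered}
w=f(t)-u_t,\qquad y=\partial f(t),\qquad z=\partial^2f(t)-u_t\mu_{02},\\
a=u_tw+\frac{|y|^2}{2}+\frac{\one^\top z}{2\sigma}+B_t .
\end{gathered}
\end{equation}
Thus $\Delta f(t)=\zz-u_tI$, and $(t,a,y,z)$ determines $w$. In \cite{LX14}, $z$ is called $\bar f''_t$ and $a$ is $u_t(\alpha_t-u_t)$.

Limits are taken as $b\to\infty$, and $b$ is always assumed large. The letter $c$ denotes a positive constant that may change from one occurrence to the next, but does not depend on $b$, on $t$ or on the path.

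\begin{remark}
The conditions of \cite{LX14} imply ours. There, $T$ has a piecewise smooth boundary, $\mu$ has a second-order expansion with uniform remainder, and $C$ is nonincreasing along rays, which together with (C4) gives (C5).
\end{remark}

\begin{remark}
We may take the paths to be of class $C^2$. Indeed, let $F$ be the spectral measure of $f$. Since $1-x^2/2+x^4/24-\cos x\ge cx^4\min(1,x^2)$, condition (C4) along the axes gives $\int|\omega|^4\min(1,|t|^2|\omega|^2)\,F(d\omega)=O(|t|^{\delta_0})$. Hence $E|\partial^2f(t)-\partial^2f(0)|^2=O(|t|^{\delta_0})$, and Kolmogorov's criterion applies.
\end{remark}

\subsection{Approximation of the conditional distribution}

We now recall the measure of Liu and Xu. Let $l$ be the uniform density on $T$ in case (a). In case (b), let it be the density on $T$ proportional to $\exp\{\frac12u_{t_*}(t-t_*)^\top\Delta\mu_\sigma(t_*)(t-t_*)\}$. Define the Gaussian density
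\[
q(z)=H^{-1}e^{\one^\top z/(2\sigma)}h(0,0,z),
\]
where $H$ is the normalizing constant. Given $\eta>0$ and $\lambda\in(0,1)$, let $Q_0$ be the law produced by three steps.
\begin{enumerate}
\item Draw a point $\tau$ from $l$.
\item Draw the coordinates $a,y,z$ at $\tau$, independently of each other and of $\tau$. Here $a+\eta$ is exponential with rate $\lambda$, $y$ is $N(0,(1-\lambda)^{-1}I)$, and $z$ has density $q$.
\item Draw the rest of $f$ from its conditional law under $P$ given $(f(\tau),\partial f(\tau),\partial^2f(\tau))$.
\end{enumerate}
On $\{a>-\eta\}$, the density in the second step is proportional to
\[
\exp\Bigl\{-\lambda a-\frac{1-\lambda}{2}|y|^2-\frac12\Bigl[\frac{|\mu_{20}\mu_{22}^{-1}z|^2}{1-\mu_{20}\mu_{22}^{-1}\mu_{02}}+\Bigl|\mu_{22}^{-1/2}z-\frac{\mu_{22}^{1/2}\one}{2\sigma}\Bigr|^2\Bigr]\Bigr\},
\]
so it is the density $h_{0,\tau}$ of \cite{LX14}. The full measure is the mixture
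\begin{equation}\label{Q}
Q=(1-\rho_1-\rho_2)Q_0+\rho_1Q_1+\rho_2Q_2 .
\end{equation}
Liu and Xu choose particular measures $Q_1$ and $Q_2$ in order to control their second moment. Here they may be any probability measures on the Borel $\sigma$-field $\cF$ of the space of continuous functions on $T$.

\begin{theorem}\label{main}
Assume {\rm(C1)--(C6)}, and let $\eta=\rho_1=\rho_2=1-\lambda=(\log\log b)^{-1}$. Then
\[
\lim_{b\to\infty}\ \sup_{A\in\cF}|Q(A)-P_b^*(A)|=0 .
\]
Moreover, with $G=He^{B_*}$,
\begin{equation}\label{tail}
v(b)\sim G\,u^{d-1}\int_Te^{-u_t^2/2}\,dt .
\end{equation}
\end{theorem}

\subsection{Some implications for the constants}

The definition of $B_t$ printed in \cite{LX14} is smaller than \eqref{B} by
\[
\beta=\frac1{8\sigma^2}\sum_{i\ne j}\partial^4_{iijj}C(0)=\frac1{8\sigma^2}\sum_{i\ne j}\operatorname{Var}\bigl(\partial^2_{ij}f(0)\bigr).
\]
This is zero for $d=1$ and positive for $d\ge2$.

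\begin{proposition}\label{printed}
In the setting of Theorem~\ref{main}, let $Q'$ be defined like $Q$ with $B_t-\beta$ in place of $B_t$. Then $\sup_{A\in\cF}|Q'(A)-P_b^*(A)|\to1-e^{-\beta}$.
\end{proposition}

\begin{remark}
The discrepancy enters in \cite[Lemma~20]{LX14}, through the mean of $C_4$ under the standard normal law, which is $\kappa/8$. It can be checked by hand for $d=2$ and $C(t)=e^{-|t|^2/2}$. There $C_4(t)=|t|^4/8$ has mean $1$, whereas $\frac18\sum_i\partial^4_{iiii}C(0)=\frac34$. The same sum appears in the tail constants of \cite{Liu12,LX12,LX14}, which by \eqref{tail} should be multiplied by $e^\beta$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We shall use the Borell--TIS inequality \cite[Theorem~2.1.1]{AT07}: if $X$ is a separable, almost surely bounded, centered Gaussian field with variances at most $s^2$, then $E\sup X<\infty$ and
\[
P(\sup X>E\sup X+x)\le e^{-x^2/(2s^2)},\qquad x>0 .
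\]
We first derive one identity, \eqref{key}. Part 1 applies it to get a lower bound, Part 2 applies it to get an upper bound, and Part 3 combines the two.

\subsection{Preliminary calculations}

Fix a closed ball $D$ with $T$ in its interior, and let $K=D-D$. Let $\|\cdot\|$ be the $C^2$ norm on $D$, that is, the largest supremum norm of a partial derivative of order $0$, $1$ or $2$. Write $C^t=C(\cdot-t)$. By (C4), (C5) and compactness, there is $c_0>0$ such that
\begin{equation}\label{c0}
1-C(s)\ge c_0|s|^2,\qquad s\in K.
\end{equation}
Put
\[
J=\frac u\sigma\log\frac{\cI(T)}b,\qquad \cE_b=\{\cI(T)>b\}=\{J>0\}.
\]
Since $\cI(T)\le c\exp(\sigma\max_Tf)$, it follows from \eqref{u} that
\begin{equation}\label{high}
\max_Tf\ge u-c\log u\qquad\text{on }\cE_b .
\end{equation}

\paragraph{The weight.}
Fix $\eps>0$ small enough for Lemmas~\ref{count} and~\ref{dom}. For a probability density $k$ on $\R^d$, define the random set $S$ and the weight $W_t$ by
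\[
S=\{t\in D:\|f-uC^t\|\le\eps u\},\qquad
W_t=\ind_{\{t\in S\}}\,k(\partial f(t))\,|\det\Delta f(t)| .
\]

\paragraph{The coordinates.}
Fix $t$. Gaussian regression on $(f(t),\partial f(t),\partial^2f(t))$ gives
\begin{equation}\label{reg}
f(t+s)=u_tC(s)+e_0(s)w+e_1(s)y+e_2(s)z+g(s),\qquad s\in K,
\end{equation}
where $e_1=-(\partial C)^\top$ and $(e_0,e_2)=(C,(\partial^2C)^\top)\Gamma^{-1}$ are $C^2$ functions. The residual $g$ is a centered Gaussian field with $C^2$ paths. It is independent of $(w,y,z)$, and its law $P_g$ depends on neither $t$ nor $b$. The regression reproduces the value and the first two derivatives at $s=0$, and $C$ is even and of class $C^4$. Therefore, as $s\to0$,
\begin{equation}\label{jets}
e_0(s)=1+o(|s|^2),\qquad e_1(s)=s^\top+O(|s|^3),\qquad e_2(s)z+g(s)=\tfrac12s^\top\zz s+o(|s|^2).
\end{equation}
With $\|g\|$ denoting the $C^2$ norm on $K$, we also have
\begin{equation}\label{norm}
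\|f-uC^t\|\le c\,(1+|w|+|y|+|z|+\|g\|).
\end{equation}
From now on we regard the path $f$ on $D$ as a function of $(t,a,y,z,g)$. The third step in the definition of $Q_0$ amounts to drawing an independent $g$ from $P_g$.

\paragraph{The identity.}
The vector $(1,0,\mu_{20})^\top$ is the first column of the covariance matrix of $h$. So the density of $(w,y,z)$ under $P$ is
\begin{align*}
h(u_t+w,\,y,\,u_t\mu_{02}+z)&=e^{-u_t^2/2-u_tw-|y|^2/2}\,h(w,0,z)\\
&=e^{-u_t^2/2-a+B_t+\one^\top z/(2\sigma)}\,h(w,0,z).
\end{align*}
Since $dw=da/u_t$, every $A\in\cF$ satisfies
\begin{equation}\label{key}
E[W_t;A\cap\cE_b]=G\,u^{d-1}e^{-u_t^2/2}\int\ind_A\,R\;e^{-a}k(y)q(z)\,da\,dy\,dz\,P_g(dg),
\end{equation}
where
\[
R=\ind_{\{J>0,\ t\in S\}}\;\frac{|\det(u_tI-\zz)|}{u_tu^{d-1}}\;\frac{h(w,0,z)}{h(0,0,z)}\;e^{B_t-B_*}.
\]

Let $T_b$ be the set of points of $T$ at distance at least $u^{-1/3}$ from the boundary in case (a), and the ball $\{|t-t_*|\le u^{-1/3}\}$ in case (b). Put
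\[
Z_b=\int_{T_b}e^{-u_t^2/2}\,dt,\qquad v_0=G\,u^{d-1}Z_b .
\]
Fix $(z,g)$, and let $t\in T_b$ and $|a|,|y|\le\log u$. Then $w=O(u^{-1}\log^2u)$, so $t\in S$ by \eqref{norm}, and the last three factors of $R$ tend to one. Together with the Laplace expansion in Lemma~\ref{laplace}, this gives
\begin{equation}\label{limit}
R=(1+o(1))\,\ind_{\{J>0\}},\qquad J=a+o(1),
\end{equation}
uniformly in such $(t,a,y)$.

\subsection{Part 1: the lower bound}

Let $k$ be the density of $y$ under $Q_0$, and let $\bar l(t)=\ind_{T_b}(t)e^{-u_t^2/2}/Z_b$. By Lemma~\ref{count}(i), $\int_DW_t\,dt\le1$. Integrating \eqref{key} over $T_b$ and keeping only $a>-\eta$, we obtain
\[
P(A\cap\cE_b)\ge v_0\,E^{Q_0}[L;A],\qquad
L=\frac{e^{-a}}{\lambda e^{-\lambda(a+\eta)}}\cdot\frac{\bar l(\tau)}{l(\tau)}\cdot R,
\]
with the coordinates taken at $\tau$. We check that each factor of $L$ tends to one in $Q_0$-probability.

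For the first factor this holds because $\lambda\to1$, $\eta\to0$, and $a$ converges in law to a standard exponential variable.

For the second, in case (a) it suffices that the measure of $T\setminus T_b$ tends to zero, which follows from (C3). In case (b), uniformly on $T_b$,
\begin{equation}\label{ut}
u_t^2=u_{t_*}^2-(1+o(1))\,u_{t_*}(t-t_*)^\top\Delta\mu_\sigma(t_*)(t-t_*).
\end{equation}
So $\bar l(t)/l(t)\to1$ uniformly for bounded $\sqrt u\,(t-t_*)$, and $\sqrt u\,(\tau-t_*)$ is tight.

For the third, note that $(1-\lambda)^{-1}\sim\log u$. Thus $\tau\in T_b$ and $|a|,|y|\le\log u$ with probability tending to one. The pair $(z,g)$ is independent of $(\tau,a,y)$ and its law does not depend on $b$, so we may condition on it and apply \eqref{limit}. This shows that
\begin{equation}\label{Ja}
J-a\to0\qquad\text{in $Q_0$-probability},
\end{equation}
and that $R\to1$, since the limit law of $a$ is carried by $(0,\infty)$.

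By bounded convergence, $E^{Q_0}(1-L)_+\to0$. Hence, uniformly in $A\in\cF$,
\begin{equation}\label{lower}
P(A\cap\cE_b)\ge v_0\,\bigl(Q_0(A)-o(1)\bigr).
\end{equation}

\subsection{Part 2: the upper bound}

We show that
\begin{equation}\label{upper}
v(b)\le(1+o(1))\,v_0 .
\end{equation}
For this purpose we may assume that $\mu\in C^2(\R^d)$. In case (a), extend $\mu$ by zero. In case (b), take a smooth cutoff $0\le\chi\le1$, supported in the interior of $T$ and equal to one on an open ball $U$ around $t_*$, and replace $\mu$ by $\chi\mu+(1-\chi)\max_{T\setminus U}\mu$. This can only increase $v(b)$, it leaves $v_0$ unchanged, and $t_*$ remains the only maximum point.

Let $k$ now be uniform on the unit ball. By Lemmas~\ref{count}(ii) and~\ref{peak}, $\int_DW_t\,dt=1$ on $\cE_b$, outside an event of probability at most $e^{-(1+c)u^2/2}$. This probability is $o(v_0)$, because $\log v_0=-u^2/2+O(u)$. Therefore
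\begin{equation}\label{Phi}
v(b)\le o(v_0)+G\,u^{d-1}\int_De^{-u_t^2/2}\,\Phi_b(t)\,dt,
\end{equation}
where $\Phi_b(t)$ is the integral in \eqref{key} with $A$ the whole space.

For $t\in S$ we have $|\det\Delta f(t)|\le cu^d$. Also $h(w,0,z)\le c\exp(-z^\top\mu_{22}^{-1}z/2)$ for every $w$. By Lemma~\ref{dom}, the integrand of $\Phi_b(t)$ is therefore at most
\[
c\,\ind_{\{a\ge-c(1+|z|+\|g\|)\}}\;e^{-a}\,k(y)\,e^{c|z|-z^\top\mu_{22}^{-1}z/2}.
\]
This bound depends on neither $b$ nor $t$. It is integrable: integrate first in $a$, and note that $Ee^{c\|g\|}<\infty$ by the Borell--TIS inequality. So $\Phi_b\le c$ on $D$. By \eqref{limit} and dominated convergence, $\Phi_b(t_b)\to1$ for any choice of points $t_b\in T_b$. Hence $T_b$ contributes $(1+o(1))Z_b$ to the integral in \eqref{Phi}.

The rest of $D$ contributes $o(Z_b)$. In case (b), $u_t^2\ge u_{t_*}^2+cu^{1/3}$ on $D\setminus T_b$, while $Z_b\ge cu^{-d/2}e^{-u_{t_*}^2/2}$ by \eqref{ut}. In case (a), $u_t=u$ and the measure of $T\setminus T_b$ tends to zero, so it suffices to show that $\Phi_b(t)\to0$ for each $t\notin T$. For such $t$ we have $\max_TC^t<1$. With $(a,y,z,g)$ fixed, $f=uC^t+O(1)$ by \eqref{norm}, so $R=0$ for large $b$ by \eqref{high}, and dominated convergence applies again. This proves \eqref{upper}.

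\subsection{Part 3: conclusion}

By \eqref{upper}, and \eqref{lower} with $A$ the whole space, $v(b)\sim v_0$. This is \eqref{tail}, since we have just seen that $T\setminus T_b$ contributes $o(Z_b)$ to $\int_Te^{-u_t^2/2}\,dt$. Dividing \eqref{lower} by $v(b)$ gives $P_b^*(A)\ge Q_0(A)-o(1)$ uniformly in $A$, and taking complements gives the reverse inequality. Finally, $|Q(A)-Q_0(A)|\le\rho_1+\rho_2\to0$ by \eqref{Q}. \qed

\section{Proof of Proposition \ref{printed}}\label{sec:const}

Let $Q_0'$ be the leading component of $Q'$. By Theorem~\ref{main} and \eqref{Q}, it suffices to compare $Q_0'$ with $Q_0$. Keep the definition \eqref{coord} of $a$, so that under $Q_0'$ it is $a-\beta+\eta$ that is exponential with rate $\lambda$. By lack of memory, the law of $(\tau,f)$ under $Q_0'$ is its law under $Q_0$ conditioned on $\{a>\beta-\eta\}$, an event of probability $e^{-\lambda\beta}$. So the distance is at most $1-e^{-\lambda\beta}$, which tends to $1-e^{-\beta}$.

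The same representation shows that \eqref{Ja} also holds under $Q_0'$. Hence the event $\{J\le\beta\}\in\cF$ has probability tending to $1-e^{-\beta}$ under $Q_0$ and to $0$ under $Q_0'$. \qed

\appendix
\section*{Appendix: The lemmas}
\setcounter{section}{1}
\setcounter{equation}{0}

The first two lemmas concern the weight. Only the second of the four involves probability.

\begin{lemma}\label{count}
For every sufficiently small $\eps>0$, the following hold.
\begin{itemize}
\item[\rm(i)] $\int_DW_t\,dt\le1$ for every probability density $k$.
\item[\rm(ii)] There is $\delta>0$ such that, for large $b$, equality holds whenever $k$ is supported in the unit ball and $\|f-uC^t\|\le\delta u$ for some $t\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\ne t'$ belong to $S$. Then $1-C(t-t')\le\|C^t-C^{t'}\|\le2\eps$, so $|t-t'|^2\le2\eps/c_0$ by \eqref{c0}. For small $\eps$, the matrix $\Delta f(s)/u=\Delta C(s-t)+O(\eps)$ is therefore close to $-I$, hence negative definite, on the segment from $t$ to $t'$. It follows that $\partial f(t)\ne\partial f(t')$. So $\partial f$ is one-to-one on $S$, and the change of variables $y=\partial f(t)$ gives
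\[
\int_DW_t\,dt=\int_{\partial f(S)}k(y)\,dy\le1 .
\]

For (ii), choose $r>0$ such that $s\in D$ and $\|C^s-C^t\|\le\eps/2$ whenever $t\in T$ and $|s-t|\le r$. Let $\delta=\min(\eps/2,c_0r^2/4)$, and let $t$ be as in the statement. Then the ball $|s-t|\le r$ lies in $S$, and on its boundary
\[
f(s)-f(t)\le(2\delta-c_0r^2)\,u<-r .
\]
For $|y|\le1$, the maximum of $f(s)-y^\top s$ over this ball is thus attained at an interior point, where $\partial f=y$. So $\partial f(S)$ contains the unit ball.
\end{proof}

\begin{lemma}\label{peak}
For every $\delta>0$ there is $c>0$ such that, for large $b$,
\[
P\bigl(\cE_b,\ \|f-uC^t\|>\delta u\text{ for all }t\in T\bigr)\le e^{-(1+c)u^2/2}.
\]
\end{lemma}

\begin{proof}
For $0<\theta\le1/\max_{t\in T}\|C^t\|$, let
\[
Y=\max_{t\in T}\bigl\{f(t)+\theta\,\|f-f(t)C^t\|\bigr\}.
\]
This is the supremum of the centered Gaussian variables $f(t)+\theta\,\ell(f-f(t)C^t)$, where $t\in T$ and $\ell$ runs over the signed evaluations of derivatives that define the norm. The two summands are independent, so the variances are at most $1+c_1\theta^2$, with $c_1$ independent of $\theta$.

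On the event in the statement, let $t$ maximize $f$ over $T$. By the triangle inequality and \eqref{high},
\[
\theta\delta u<\theta\,\|f-f(t)C^t\|+|f(t)-u|\le Y-u+c\log u .
\]
So $Y\ge(1+\theta\delta-o(1))u$. Choose $\theta$ so small that $(1+\theta\delta)^2>1+c_1\theta^2$, and apply the Borell--TIS inequality.
\end{proof}

The other two lemmas concern the integral. Put $n=\sigma u$ and
\[
\nu_n(ds)=\Bigl(\frac n{2\pi}\Bigr)^{d/2}e^{-n(1-C(s))}\,ds,\qquad
\psi(s)=\sigma\{f(t+s)-uC(s)-w\}+\mu(t+s).
\]
Then $\psi(0)=0$, the gradient of $\psi$ at $0$ is $p=\sigma y+\partial\mu(t)$, and \eqref{u} gives
\begin{equation}\label{J}
J=uw+\frac n{\sigma^2}\log\int_{T-t}e^{\psi}\,d\nu_n .
\end{equation}

\begin{lemma}\label{laplace}
For fixed $(z,g)$, we have $J=a+o(1)$ uniformly in $t\in T_b$ and $|a|,|y|\le\log u$. Also, $\nu_n(K)=1+O(1/n)$.
\end{lemma}

\begin{proof}
Here $w=O(u^{-1}\log^2u)$ and $p=O(\log n)$. By \eqref{reg},
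\[
\psi(s)=\mu(t+s)-\mu(t)C(s)+\sigma\{(e_0(s)-1)w+e_1(s)y+e_2(s)z+g(s)\},
\]
so $\psi(s)=O(|s|\log n)$ on $T-t$. Where $|s|>n^{-1/2}\log n$, this is $O(\sqrt n\,|s|^2)$. By \eqref{c0}, that region contributes $O(n^{d/2}e^{-c_0(\log n)^2/2})=o(1/n)$ to the integral in \eqref{J}.

The ball $|s|\le n^{-1/2}\log n$ lies in $T-t$. On it, by \eqref{jets},
\[
\psi(s)=p^\top s+\tfrac12s^\top\Lambda s+o(|s|^2),\qquad \Lambda=\sigma\zz+\Delta\mu(t)+\mu(t)I,
\]
uniformly. Substitute $s=x/\sqrt n$, so that $|x|\le\log n$, and let $\varphi$ be the standard normal density on $\R^d$. By (C4),
\[
-n(1-C(s))=-|x|^2/2+C_4(x)/n+o(1/n).
\]
Expanding the exponential, we find that $e^\psi\,d\nu_n$ equals
\[
\Bigl[1+\frac{p^\top x}{\sqrt n}+\frac1n\Bigl\{\frac{(p^\top x)^2}2+\frac{x^\top\Lambda x}2+C_4(x)+o(1+|x|^2)\Bigr\}\Bigr]\varphi(x)\,dx,
\]
the neglected products being $O(n^{-3/2}\log^6n)$. The linear term integrates to zero. Since $\int x_ix_jx_kx_l\,\varphi=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$, we have $\int C_4\,\varphi=\kappa/8$. The Gaussian tails beyond $|x|=\log n$ contribute $o(1/n)$, and so
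\[
\int_{T-t}e^\psi\,d\nu_n=1+\frac1n\Bigl\{\frac{|p|^2}2+\frac{\Tr\Lambda}2+\frac\kappa8+o(1)\Bigr\}.
\]
The same calculation with $\psi=0$, and $K$ in place of $T-t$, gives the claim on $\nu_n(K)$. Inserting the last display into \eqref{J}, we get
\[
J=uw+\frac{|y+\partial\mu_\sigma(t)|^2}2+\frac{\one^\top z+\Tr\Delta\mu_\sigma(t)+d\,\mu_\sigma(t)}{2\sigma}+\frac\kappa{8\sigma^2}+o(1).
\]
This is $a+o(1)$, because $(u-u_t)w\to0$ and $\partial\mu_\sigma(t)=O(u^{-1/3})$ on $T_b$.
\end{proof}

\begin{lemma}\label{dom}
Let $\mu\in C^2(\R^d)$, and let $\eps$ be sufficiently small. There is $c$ such that, for large $b$, the conditions $t\in S$, $|y|\le1$ and $J>0$ imply $a\ge-c\,(1+|z|+\|g\|)$.
\end{lemma}

\begin{proof}
Let $M=1+\|f-uC^t\|$, so that $1\le M\le1+\eps u$. Taylor's formula on the convex set $D-t$ gives $\psi(s)\le p^\top s+c_1M|s|^2$, and $p$ is bounded. Both $K$ and $\nu_n$ are symmetric about the origin. Using $\cosh x\le e^{x^2}$ and then $e^x\le1+xe^x$, we obtain
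\begin{align*}
\int_{T-t}e^\psi\,d\nu_n
&\le\int_K\cosh(p^\top s)\,e^{c_1M|s|^2}\,d\nu_n\le\int_Ke^{c_2M|s|^2}\,d\nu_n\\
&\le\nu_n(K)+c_2M\int_K|s|^2e^{c_2M|s|^2}\,d\nu_n,
\end{align*}
where $c_1$ and $c_2$ do not depend on $\eps$. If $\eps<c_0\sigma/(2c_2)$, then $c_2M\le c_0n/2$ for large $b$, and the last integral is $O(1/n)$ by \eqref{c0}. By Lemma~\ref{laplace}, the right-hand side is then at most $1+cM/n$.

Thus \eqref{J} gives $0<J\le uw+cM$. By \eqref{norm},
\[
-uw\le c\,(1+|w|+|z|+\|g\|).
\]
If $w<0$, the term $c|w|$ is absorbed by the left-hand side once $u\ge2c$. So $uw\ge-2c\,(1+|z|+\|g\|)$ whatever the sign of $w$. The lemma now follows from \eqref{coord}, since $0<u_t\le2u$ and $B_t$ is bounded on $D$.
\end{proof}

\end{document}
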